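# The sharp threshold for binomial complete intersections in toric ideals of polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the vertex set of a lattice $d$-polytope, $d\ge 2$. We prove that if the toric ideal $I_A$ contains a binomial complete intersection of the same dimension, then $|A|\le 10(d+1)/3$, and that every number of vertices allowed by this bound occurs. The previous bound, due to Cattani, Curran and Dickenstein, was quadratic in $d$. The case $d=2$ proves their conjecture on polygons with at least 11 vertices. We also improve their bounds in every fixed codimension $r\geq 3$.

## 1. Introduction

Let $A\subset\{1\}\times\mathbb Z^d$ be a set of $n$ points spanning $\mathbb Q^m$, where $m=d+1$. We also regard $A$ as an $m\times n$ matrix, with integer kernel $L_A$. The toric ideal $I_A\subset\mathbb C[x_1,\dots,x_n]$ is generated by the binomials $x^u-x^w$ with $u-w\in L_A$. Its height is the codimension $r=n-m$. Scaling the points of $\mathbb Z^d$ does not change $I_A$, so we freely use points with rational coordinates.

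Call $A$ **good** if $I_A$ contains a regular sequence of $r$ binomials, and **bad** otherwise. In the language of [CCD], $A$ is good when $I_A$ contains a complete intersection basis ideal. The question of which sets are good arises in the study of $A$-discriminants and Horn systems.

### Previously known results

Cattani, Curran and Dickenstein [CCD] showed that $A$ is good if $d=1$ or $r\le2$. Their main results are the following.

1. **Fixed dimension** [CCD, Theorem 3.1]. The vertex set of a $d$-polytope is bad if $\binom n{d+2}>2(n-d-1)\binom{n-2}d$. This gives a threshold asymptotic to $2d^2$, equal to 22 for polygons. They found by computer a sign pattern showing that generic decagons are good, and conjectured that polygons with at least 11 vertices are bad [CCD, Example 3.3].

2. **Fixed codimension** [CCD, Theorem 4.1]. For $r\ge3$, the vertex set of a cyclic polytope is bad if $n\ge2(r^2-r+1)$. For $r=3$ this requires 14 points. They state that all codimension three sets with $n\le 11$ are good, and ask whether there is a bad one with 12 or 13 points [CCD, Remark 4.2].

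I know of no later improvement of these bounds. The 14-point example is still the one quoted in the recent paper [CH, Remark 3.1].

### New results

**Theorem A.** *If $A$ is the vertex set of a lattice polytope with $n$ vertices, then every regular sequence of binomials in $I_A$ has length at most $7n/10$. For each $d\ge2$, a lattice $d$-polytope with $n$ vertices and good vertex set exists if and only if*
$$d+1\le n\le \frac{10(d+1)}3 .$$

Thus the optimal threshold in [CCD, Theorem 3.1] is $N(d)=\lfloor 10(d+1)/3\rfloor+1$.

| $d$ | 2 | 3 | 4 | 10 |
|---|---|---|---|---|
| threshold from [CCD] | 22 | 37 | 56 | 254 |
| optimal threshold | 11 | 14 | 17 | 37 |

**Theorem B.** *The vertex set of a lattice polygon is good if and only if it has at most 10 points. Bad planar sets of codimension $r$, in convex position or not, exist if and only if $r\ge8$.*

Since sets with $d=1$ are good, the least size of a bad set of codimension $r$ is exactly $r+3$ for every $r\ge 8$.

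**Theorem C.**

1. *For $r\ge3$, the vertex set of a cyclic polytope of codimension $r$ is bad whenever $n\ge r+11$.*
2. *There is a bad set of codimension three with 13 points.*

Part 2 answers the question of [CCD] for 13 points. I do not settle the case of 12 points, nor the least size of a bad set for $4\le r\le7$.

The main tool is a Turán-type inequality for hypergraphs, proved in Section 3. No proof relies on computer calculation.

## 2. The regularity criterion

A set $S$ **hits** a pair of sets $(P\mid N)$ if it meets both $P$ and $N$. The pair of a binomial $x^u-x^w$ is $(\operatorname{supp}u\mid\operatorname{supp}w)$. For a list of pairs, consider the condition

> **(H)** Every set $S$ hits at most $|S|$ of the pairs.

The following criterion goes back to [ES] and [FS]; see [CCD, Theorem 2.1]. We include its short proof.

**Lemma 2.1.** *Binomials $f_j=x^{u_j}-x^{w_j}\in I_A$, $1\le j\le k$, form a regular sequence if and only if the vectors $u_j-w_j$ are linearly independent and the pairs of the $f_j$ satisfy* (H).

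*Proof.* The $f_j$ are homogeneous, so they form a regular sequence exactly when their zero set $Z\subset\mathbb C^n$ has dimension at most $n-k$.

Suppose this holds. The set $Z$ contains a torus whose codimension is the rank of the vectors $u_j-w_j$, so these vectors are independent. If $S$ hits $h$ pairs, then $(f_1,\dots,f_k)$ lies in the proper ideal generated by the variables indexed by $S$ and the other $k-h$ binomials. Krull's height theorem gives $h\le|S|$.

Conversely, consider the points of $Z$ whose zero coordinates are exactly those in $S$. If such a point exists, every $f_j$ whose pair is not hit by $S$ involves no variable from $S$. There are at least $k-|S|$ such binomials, and their exponent vectors are independent. They cut out a subset of $(\mathbb C^*)^{n-|S|}$ of dimension at most $n-k$. ∎

## 3. A Turán-type inequality

A hypergraph $H=(X,E)$ consists of a finite set $X$ and a finite multiset $E$ of subsets of $X$, called edges. All our edges have at least two elements. A *transversal* is a set meeting every edge. For $Y\subset X$, let $H[Y]$ be the hypergraph on $Y$ formed by the edges contained in $Y$, and let $\tau(Y)$ be the least size of a transversal of $H[Y]$. For disjoint $Y$ and $Z$ we have $\tau(Y\cup Z)\ge\tau(Y)+\tau(Z)$.

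Call $H$ **indecomposable** if there is no partition $X=Y\sqcup Z$ into nonempty sets with $\tau(X)=\tau(Y)+\tau(Z)$. For graphs this notion appears in [HP]. We use two facts.

**(D1)** Every hypergraph has a partition $X=X_1\sqcup\dots\sqcup X_p$ with each $H[X_i]$ indecomposable and $\tau(X)=\sum\tau(X_i)$. This follows by splitting repeatedly.

**(D2)** If $H$ is indecomposable and $|X|\ge2$, then $\tau(X\setminus\{x\})=\tau(X)-1$ for each $x\in X$. In particular, each $x$ lies in a minimum transversal. Indeed, deleting $x$ lowers $\tau$ by at most one, and if it did not lower $\tau$, we could split off $\{x\}$.

**Theorem 3.1.** *Let $H=(X,E)$ be indecomposable. Let $V\subset X$ be a set containing at least two elements of every edge. Then*
$$5\tau(X)\le 2|V|+|E|+1 .$$

For graphs, this follows from Turán's theorem for connected graphs, due to Christophe et al. and to Gitler and Valencia; see [BJ]. What matters for us is that the elements outside $V$ do not contribute to the right side. Step 1 below adapts the matching argument behind Tarsi's lemma on minimal unsatisfiable formulas [AL].

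*Proof.* Put $\Phi(H)=2|V|+|E|-5\tau(X)$. Suppose there is an indecomposable example with $\Phi(H)\le-2$. Choose one with $|V|$ minimum and, subject to this, with $\sum_{e\in E}|e|$ minimum. It has at least one edge.

Fix any $v\in V$ and apply (D1) to $H[X\setminus\{v\}]$. Let $B_1,\dots,B_q$ be the parts with at least two elements, and call them *blocks*. Each block contains an edge, so it meets $V$. By (D2),
$$\sum_i\tau(B_i)=\tau(X)-1. \tag{1}$$

Let $F$ be the multiset of edges contained in no block. Let $s$ be the number of one-element parts that lie in $V$. Write $\Phi_i$ for the value of $\Phi$ on $H[B_i]$ with distinguished set $V\cap B_i$. Then
$$\Phi(H)=\sum_i\Phi_i+2s+|F|-3, \tag{2}$$
and $\Phi_i\ge-1$ by minimality.

**Step 1: the blocks meet many edges of $F$.** For $I\subset\{1,\dots,q\}$, let $F(I)$ consist of the edges of $F$ that meet $\bigcup_{i\in I}B_i$. We claim that $|F(I)|>|I|$ for every nonempty $I$.

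Otherwise, take a minimal nonempty $I$ with $|F(I)|\le|I|$. We can assign the edges of $F(I)$ to distinct blocks indexed by $I$, so that each edge meets its block. This is clear if $|I|=1$. If $|I|>1$, minimality gives $|F(I)|=|I|$, and Hall's theorem gives the assignment.

By (D2), each $B_i$ with $i\in I$ has a minimum transversal that meets the edge assigned to it, if there is one. The union of these transversals meets every edge that meets $Y=\bigcup_{i\in I}B_i$. Hence
$$\tau(X)\le\sum_{i\in I}\tau(B_i)+\tau(X\setminus Y)\le\tau(Y)+\tau(X\setminus Y).$$
Since $v\notin Y$, this contradicts indecomposability. The claim follows.

In particular $|F|\ge q+1$. This also holds when $q=0$, because then $F=E$. Now (2) and $\Phi(H)\le-2$ force
$$|F|=q+1,\qquad s=0,\qquad \Phi_i=-1\ \text{ for all }i. \tag{3}$$

**Step 2: some block $B$ contains elements $a,b\in V$ that lie in no common minimum transversal of $H[B]$.** By Step 1 and Hall's theorem, there are distinct members $e_1,\dots,e_q$ of $F$ with $e_i\cap B_i\ne\emptyset$. Choose them to maximize the number of indices $i$ with $e_i\cap B_i\cap V\neq\emptyset$. Let $e_0$ be the remaining member of $F$.

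The edge $e_0$ contains some $a\in V\setminus\{v\}$. Since $s=0$, the element $a$ lies in a block $B=B_i$. The edge $e_i$ contains some $b\in B\cap V$, since otherwise replacing $e_i$ by $e_0$ would improve our choice.

Suppose a minimum transversal of $H[B]$ contains both $a$ and $b$. For each $j\ne i$, use (D2) to choose a minimum transversal of $H[B_j]$ meeting $e_j$. The union of these $q$ sets is a transversal of $H$, contradicting (1).

**Step 3: a second counterexample.** Form $H^+$ from $H[B]$ by adding a new element $w$ and the edges $\{w,a\}$ and $\{w,b\}$. Its distinguished set is $V^+=(V\cap B)\cup\{w\}$. By Step 2, its transversal number is $\tau(B)+1$. Therefore
$$\Phi(H^+)=-1+2+2-5=-2 .$$

We check that $H^+$ is indecomposable. Suppose it splits into $Y\cup\{w\}$ and $Z$, where $B=Y\sqcup Z$ and $Z\neq\emptyset$. If $Y=\emptyset$, this says $\tau(B)+1=\tau(B)$, which is absurd. Otherwise it gives $\tau(B)+1\le(\tau(Y)+1)+\tau(Z)$, contradicting the indecomposability of $H[B]$.

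**Step 4: conclusion.** Since $H^+$ is a counterexample and every block meets $V$, the minimality of $|V|$ forces $q=1$. Then $|V^+|=|V|$ and $|F|=2$. The minimality of $\sum|e|$ now forces both edges of $F$ to have size two. All edges containing $v$ belong to $F$. So $v$ lies in at most two edges, and each of them is a two-element subset of $V$.

As $v\in V$ was arbitrary, $H$ is a multigraph of maximum degree at most two with all edges inside $V$. It is indecomposable, hence connected. Thus $X=V$, and $H$ is a path or a cycle on $t\ge2$ vertices. For a path, $\Phi=3t-1-5\lfloor t/2\rfloor\ge0$. For a cycle, $\Phi=3t-5\lceil t/2\rceil\ge-1$. Both contradict $\Phi(H)\le-2$. ∎

## 4. The upper bound in Theorem A

Let $A$ be the vertex set of a polytope. No point of $A$ is a convex combination of the others. Hence every nonzero vector of $L_A$ has at least two positive and two negative entries, and no three points of $A$ are collinear.

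Let $f_1,\dots,f_k\in I_A$ be a regular sequence of binomials, with pairs $(P_j\mid N_j)$. Put $V=\{1,\dots,n\}$ and $X=V\sqcup\{z_1,\dots,z_k\}$. Let $H$ have the $2k$ edges
$$P_j\cup\{z_j\},\qquad N_j\cup\{z_j\}\qquad(1\le j\le k).$$
Each edge contains at least two elements of $V$.

The set of all $z_j$ is a transversal. If a transversal omits $h$ of the $z_j$, then its intersection with $V$ hits $h$ pairs, and so has at least $h$ elements by (H). Thus $\tau(X)=k$.

Take a partition $X=X_1\sqcup\dots\sqcup X_p$ as in (D1). Suppose $X_i$ contains $n_i$ elements of $V$, $k_i$ of the $z_j$, and $e_i$ edges. Then $e_i\le2k_i$ and $\tau(X_i)\le k_i$. Since $\sum\tau(X_i)=k=\sum k_i$, we have $\tau(X_i)=k_i$ for every $i$. Theorem 3.1 gives
$$5k_i\le2n_i+e_i+1. \tag{4}$$

We claim that $10k_i\le7n_i$. This is trivial if $k_i=0$. If $e_i<2k_i$, then (4) gives $3k_i\le2n_i$, which suffices.

In the remaining case $e_i=2k_i>0$, and (4) gives
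$$3k_i\le2n_i+1. \tag{5}$$
Here the $k_i$ binomials with $z_j\in X_i$ involve only variables from $X_i$. By Lemma 2.1, they give $k_i$ independent linear relations among the corresponding $n_i$ columns of $A$. These columns are at least four vertices of the polytope, so they have rank at least three. Hence
$$k_i\le n_i-3. \tag{6}$$
Adding (6) to three times (5) gives $10k_i\le7n_i$.

Summing over $i$ yields $k\le7n/10$. If $A$ is good we may take $k=n-m$, and then $n\le10m/3$. ∎

## 5. Sharpness and the proof of Theorem B

Write $ab$ for the set $\{a,b\}$. A **scheme** on $A$ is a list of pairs of subsets of $A$ that satisfies (H) and consists of pairs of two kinds:

- *relations*, which are the pairs (positive support $\mid$ negative support) of the vectors in some basis of $L_A\otimes\mathbb Q$;
- any number of *slots*, which are pairs $(ab\mid ac)$ with $a,b,c$ non-collinear.

By Lemma 2.1, a set that has a scheme is good. If two segments $ab$ and $a'b'$ cross at an interior point of both, then $(ab\mid a'b')$ is the pair of a vector in $L_A$.

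The next lemma replaces a slot by up to three new points. Its three-point case is extracted from the sign matrix in [CCD, Example 3.3].

**Lemma 5.1.** *Let $(ab\mid ac)$ be a slot in a scheme on $A$, and choose one row of the following table.*

| new points | new pairs |
|---|---|
| $c'$ | $(ab\mid cc')$ |
| $a',c'$ | $(ab\mid a'c'),\ (aa'\mid cc')$ |
| $a',b',c'$ | $(ab\mid a'c'),\ (ac\mid a'b'),\ (aa'\mid b'c')$ |

*Suppose the new points are rational, do not belong to $A$, and together with $a,b,c$ are the vertices of a convex polygon, in the cyclic order induced by $a,c',b,a',c,b'$. Then replacing the slot by the new pairs gives a scheme on the enlarged set.*

*Proof.* Each new pair consists of two crossing diagonals, so it comes from a linear relation. Take the right member of each pair to be positive. The coefficients at the new points, in the order listed, have sign matrices
$$(+),\qquad\begin{pmatrix}+&+\\-&+\end{pmatrix},\qquad\begin{pmatrix}+&0&+\\+&+&0\\-&+&+\end{pmatrix}.$$
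In each determinant, all nonzero terms are positive. So the old and new relations together are independent. The dimension of the set has not changed, so they form a basis.

To check (H), let $S$ contain exactly $s$ new points. It suffices to show that $S$ hits at most $s+1$ new pairs, and at most $s$ if it does not hit the slot.

The first bound is trivial in row 1. In row 2, the first pair is not hit when $s=0$. In row 3, no pair is hit when $s=0$, and a single new point meets only two of the three right members.

Now suppose $S$ does not hit the slot. Then $a\notin S$, and $S$ contains at most one of $b,c$.

- In row 1, a hit requires $b\in S$, and hence $c'\in S$.
- In row 2, each hit requires a new point. Two hits require $b,a'\in S$, and hence also $c'\in S$.
- In row 3, each hit requires a new point. The first two pairs cannot both be hit, and hitting the third requires two new points.

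In each case at most $s$ new pairs are hit. ∎

To start the construction, note that any partition of the six edges of the complete graph $K_4$ into three pairs satisfies (H). One vertex meets only three edges, so it hits at most one pair. Two vertices miss an edge, so they hit at most two pairs.

### Dimension two

A convex quadrilateral with vertices $1,2,3,4$ in cyclic order has the scheme
$$(13\mid24),\qquad(12\mid14),\qquad(32\mid34), \tag{7}$$
with one relation and two slots. Place the quadrilateral on the unit circle and apply Lemma 5.1 to none, one or both slots, choosing the new points on the circle. This gives a scheme on an $n$-gon for each $4\le n\le10$.

The hypotheses of Lemma 5.1 here depend only on the cyclic order of the vertices. Hence the same construction applies to *every* lattice $n$-gon with $4\le n\le 10$. Triangles are trivially good. With Section 4, this proves the first sentence of Theorem B.

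Next, any set $A$ is good if the vertex set of its convex hull is good. Each non-vertex gives a binomial $x_i^N-x^w\in I_A$, where $x^w$ involves only vertex variables. Add these binomials to a complete intersection for the vertices. The new quotient ring is finite over the old one, so it still has dimension $m$.

Thus all planar sets with at most 10 points, that is, with $r\le7$, are good. For $r\ge8$, the vertex set of an $(r+3)$-gon is bad. This proves Theorem B. ∎

### Dimensions three and four

We work with rational points on the unit sphere in $\mathbb R^d$. Any finite set of such points is the vertex set of its convex hull. Three such points span a plane that cuts the sphere in a circle. Rational points are dense on this circle, as one sees by drawing rational lines through one of the three. We can therefore apply any row of Lemma 5.1 to any slot while staying on the sphere.

For $d=3$, start with a tetrahedron and the three slots
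$$(12\mid14),\qquad(23\mid24),\qquad(31\mid34).$$
This gives good vertex sets for $4\le n\le13$.

For $d=4$, let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis. Let the points $1,2,3,4$ be $\mathbf e_1,\mathbf e_2,-\mathbf e_1,-\mathbf e_2$, and put $a=\mathbf e_4$, $b=\mathbf e_3$, $c=-\mathbf e_3$. Add to (7) the relation $(bc\mid13)$ and the slot $(ab\mid ac)$. The two relations form a basis.

A set $S$ hits at most $|S\cap\{1,2,3,4\}|$ of the pairs in (7). It hits at most $|S\cap\{a,b,c\}|$ of the two added pairs, since hitting both requires meeting all three sides of the triangle $abc$. So we have a scheme on seven points with three slots. This gives good vertex sets for $7\le n\le16$. Pyramids over three-dimensional examples give $n=5,6$.

### Higher dimensions

The join of two polytopes corresponds, up to row operations, to the block diagonal sum of their matrices. Both $n$ and $m$ add under joins. The join of good vertex sets is good, because the two regular sequences use disjoint variables.

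Let $m\ge6$ and $m\le n\le10m/3$. Write $n=n_1+n_2$ with $3\le n_1\le10$ and $m-3\le n_2\le10(m-3)/3$. By induction there is a good vertex set of rank $m-3$ with $n_2$ points. Its join with an $n_1$-gon is the required example. This completes the proof of Theorem A. ∎

## 6. Cyclic polytopes: proof of Theorem C(1)

Let $A$ have columns $(1,t_i,\dots,t_i^{m-1})$ with $t_1<\dots<t_n$, where $r\ge3$ and $m\ge11$. Suppose $I_A$ contains a regular sequence of $r$ binomials.

As in [CCD], we use two standard facts about circuits, the nonzero vectors of $L_A$ with minimal support. First, the positive and negative supports of any nonzero vector of $L_A$ contain those of some circuit [St, Lemma 4.10]. Second, by the Vandermonde formula, each circuit has $m+1$ nonzero entries, and they alternate in sign.

A circuit therefore has $r-1$ zero entries. So the pair of each binomial is hit by at least $n-1-2(r-1)=m-r+1$ of the $n-1$ sets $\{i,i+1\}$. Condition (H) gives $r(m-r+1)\le2(n-1)$, which rearranges to
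$$m\le r+3+\frac4{r-2}.$$
For $3\le r\le7$ the right side is less than 11. Hence $r\ge8$ and $m\le r+3$, so $n\le2r+3$.

Both members of each pair have at least six elements. Choose $S$ at random, including each index independently with probability $1/3$. The expected value of (number of pairs hit) $-\,|S|$ is at least
$$r\left(1-2\left(\tfrac23\right)^6\right)-\frac{2r+3}3=\frac{115\,r}{729}-1>0 .$$
This contradicts (H). ∎

## 7. Thirteen points: proof of Theorem C(2)

We construct the Gale dual of the example. It consists of six nearly antipodal pairs of vectors in $\mathbb Q^3$ and one further vector.

### The vectors

Angles are in degrees. Put $u(\theta)=(\cos\theta,\sin\theta,0)$ and
$$p_\infty=(0,0,1),\qquad p_k=p_\infty+u(72k)\quad(k\in\mathbb Z/5).$$
These represent the centre and vertices of a regular pentagon. Any three of them are linearly independent. Let $\Pi_{i,j}$ be the plane spanned by $p_i$ and $p_j$. Define
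$$(\varepsilon_\infty,\varepsilon_0,\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)=\bigl(u(270),u(90),u(240),u(330),u(210),u(300)\bigr),\qquad q=u(60).$$

For each $k$, consider the three linear forms
$$\begin{aligned}
\ell_1&=-x\sin 72k+y\cos 72k,\\
\ell_2&=x\cos72k+y\sin72k-z\cos72,\\
\ell_3&=x\cos72k+y\sin72k-z\cos144 .
\end{aligned}$$
Their kernels are $\Pi_{\infty,k}$, $\Pi_{k+1,k-1}$ and $\Pi_{k+2,k-2}$. As $k$ varies, these run through all 15 planes. We have $\ell_1(u(\theta))=\sin(\theta-72k)$ and $\ell_2(u(\theta))=\ell_3(u(\theta))=\cos(\theta-72k)$. So $q$ lies on none of the planes, and we obtain the following signs.

| $k$ | $\ell_1(\varepsilon_\infty)$ | $\ell_1(\varepsilon_k)$ | $\ell_2(\varepsilon_{k+1})$ | $\ell_2(\varepsilon_{k-1})$ | $\ell_3(\varepsilon_{k+2})$ | $\ell_3(\varepsilon_{k-2})$ | $\ell_3(q)$ |
|---|---|---|---|---|---|---|---|
| 0 | − | + | − | + | + | − | + |
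| 1 | − | + | − | + | − | − | + |
| 2 | + | − | + | − | − | + | + |
| 3 | + | − | + | − | − | + | − |
| 4 | − | + | − | + | + | + | − |

In particular:

> **(∗)** The vectors $\varepsilon_i,\varepsilon_j,q$ never all lie on the same side of $\Pi_{i,j}$.

Replace the $\varepsilon_i$ and $q$ by nearby rational vectors, keeping the table valid and keeping $q$ off the 15 planes. For a positive integer $M$, choose $P_i\in\mathbb Z^3$ within distance 1 of $Mp_i$. Let $G_M$ consist of $q$ and the twelve vectors
$$b_i^\pm=\pm P_i+\varepsilon_i .$$

**Proposition 7.1.** *For all large $M$ the following holds. Given any nonzero linear forms $v_1,v_2,v_3$ on $\mathbb R^3$, there are $b,b'\in G_M$ with $v_j(b)v_j(b')<0$ for $j=1,2,3$.*

*Proof.* Suppose this fails for arbitrarily large $M$. Normalize the offending forms to have norm one. Pass to a subsequence along which $v_j\to w_j\neq0$ and along which the set of sign vectors in $\{+,-\}^3$ taken by $(v_1,v_2,v_3)$ on $G_M$ is constant. This set contains no two opposite vectors. Extend it to a set $O$ containing exactly one vector from each of the four opposite pairs.

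We have $b_i^\pm/M\to\pm p_i$. So each $p_i$ lies in the kernel of some $w_j$, since otherwise $b_i^+$ and $b_i^-$ would have opposite sign vectors. A plane contains at most two of the $p_i$. Hence the three kernels are the planes $\Pi_{i,j}$ of a partition of the six indices into three pairs.

Suppose $w_j(p_i)=0$. Then $w_j(\varepsilon_i)\ne0$ by the table. Since $v_j(b_i^+)+v_j(b_i^-)=2v_j(\varepsilon_i)$, for large $M$ at least one of $v_j(b_i^\pm)$ has the sign of $w_j(\varepsilon_i)$. Therefore $O$ contains a vector $\sigma_i$ with these two properties:

- its $j$-th entry is the sign of $w_j(\varepsilon_i)$;
- its other two entries are, up to a common sign, the signs of the other two limit forms at $p_i$.

The set $O$ also contains the sign vector $\sigma_q$ of $(w_1(q),w_2(q),w_3(q))$. By (∗),

> **(∗∗)** The six vectors $\sigma_i$ and the vector $\sigma_q$ do not all agree in any coordinate.

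We may reorder the forms and multiply them by nonzero constants. Let $\ker w_1=\Pi_{\infty,k}$. There are two cases.

**Case 1: the other two planes are $\Pi_{k+1,k-1}$ and $\Pi_{k+2,k-2}$.** We may take $w_j=\ell_j$. At $p_\infty,p_k,p_{k+1},p_{k-1}$, the product of the two nonvanishing forms has sign $-,+,+,-$ respectively.

Let $\eta$ be the sign of $\ell_1(\varepsilon_\infty)$. The first four signs in row $k$ of the table are $\eta,-\eta,\eta,-\eta$. So $\sigma_\infty$ and $\sigma_k$ are distinct, and the product of the entries of each is $-\eta$. Likewise $\sigma_{k+1}$ and $\sigma_{k-1}$ are distinct, and each has product $\eta$. These four vectors make up $O$.

Two distinct sign vectors with the same product agree in exactly one coordinate. Say $\sigma_\infty$ and $\sigma_k$ both have $j$-th entry $\delta$. Their negatives, which are not in $O$, are the only two vectors with product $\eta$ and $j$-th entry $-\delta$. So every member of $O$ has $j$-th entry $\delta$, contradicting (∗∗).

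**Case 2: the remaining four indices are paired in one of the other two ways.** Then reflection in $\Pi_{\infty,k}$ exchanges $\ker w_2$ and $\ker w_3$. The three kernels are therefore distinct planes through a common line, and we may assume $w_1+w_2+w_3=0$.

It follows that none of the seven vectors $\sigma_i,\sigma_q$ equals $(+,+,+)$ or $(-,-,-)$. The other six sign vectors form a hexagon, in which neighbours differ in one entry and opposite vertices are negatives of each other. The set $O$ contains one vertex from each opposite pair. These three vertices are either consecutive or alternating.

Three consecutive vertices agree in a coordinate, which contradicts (∗∗). Three alternating vertices have the same majority sign. But the second and third entries of $\sigma_\infty$ are opposite, and so are those of $\sigma_k$. Their majority signs are thus the signs of $w_1(\varepsilon_\infty)$ and $w_1(\varepsilon_k)$, which differ by the table. This is again a contradiction. ∎

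### The toric ideal

Fix a large $M$. Taking $v_1=v_2=v_3$ in Proposition 7.1 shows that every nonzero linear form takes both signs on $G_M$. So there are positive rationals $\lambda_b$ with $\sum_{b\in G_M}\lambda_b\,b=0$. The space
$$L=\bigl\{(\lambda_b\,v(b))_{b\in G_M}\ :\ v\in(\mathbb Q^3)^*\bigr\}\subset\mathbb Q^{13}$$
has dimension three and is orthogonal to $(1,\dots,1)$. Choose a $10\times13$ integer matrix $A$ with first row $(1,\dots,1)$ and rational kernel $L$.

The columns of $A$ are distinct. Otherwise a nonzero form would vanish on eleven vectors of $G_M$. This is impossible for large $M$, because any three of the $p_i$ are independent.

Any three nonzero binomials in $I_A$ give three nonzero vectors of $L$, and hence three nonzero linear forms. By Proposition 7.1, a two-element set hits all three of their pairs. By Lemma 2.1 they are not a regular sequence. Thus $A$ is a bad set with $n=13$ and $r=3$. ∎
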